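\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,tikz,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\Lm}{\mathcal{L}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\step}[2]{\par\medskip\noindent\underline{Step #1}. \underline{(#2)}\ }

\begin{document}

\title[Energy barriers for boundary nucleation: a short proof]{A short proof of the energy barriers for boundary nucleation, with sharp dependence on the orientation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the scaling laws of Tribuzio and Zemas for a martensitic inclusion of prescribed volume in a half-space, in a two-well model without gauge invariances. The lower bound is obtained by integrating the strain around translates of one polygonal loop. The same argument covers all dimensions and all rank-1 directions, including the one normal to the boundary, and needs no localisation, covering, reflection or Fourier analysis. Its constants depend only on the dimension, so it also confirms the dependence of the barrier on the rank-1 direction conjectured by those authors.
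\end{abstract}

\maketitle

\section{Introduction}

A nucleus of martensite growing inside austenite pays for its interface and for the elastic misfit with the surrounding material. The least total cost at a given volume measures the barrier to the transformation. A free surface can relieve part of the misfit, and one would like to know when this makes nucleation at the boundary cheaper than in the bulk. For a two-well model in a half-space, Tribuzio and Zemas \cite{TZ} showed that the scaling in the volume improves exactly when the rank-1 direction is normal to the boundary. The purpose of this note is to give an elementary proof of their theorem.

\subsection{The variational model and its scaling laws}
The model belongs to the variational theory of martensite of Ball and James \cite{BJ}, with frame indifference neglected. The stress-free gradients are $0$ and $F=b\otimes n$, and the energy of a displacement $u$ and a phase indicator $\chi$ in a domain $\Omega\subset\R^d$ is
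\begin{equation}\label{eq:energy}
\mathcal{E}_\eps(u,\chi):=\int_\Omega|\nabla u-\chi F|^2\dd x+\eps|D\chi|(\Omega)\,.
\end{equation}
Three results on its minimum at large volume $V$ form the background.

\smallskip
\noindent\emph{One variant in the whole space:} Kn\"upfer and Kohn \cite{KK} found the law $V^{\frac{2d-2}{2d-1}}$ in linearised elasticity, and R\"uland and Tribuzio \cite[Theorem 1]{RT} transferred it to \eqref{eq:energy}. The lower bound combines a local estimate on balls, proved by induction on $d$, with a covering argument.

\smallskip
\noindent\emph{Two variants in the whole space:} if $\chi$ can take both signs, the law drops to $V^{\frac{3d-3}{3d-1}}$, see \cite[Corollary 1.1]{RT}. This lower bound is proved in Fourier space.

\smallskip
\noindent\emph{One variant in a half-space:} by \cite{TZ}, the second law holds if $n$ is normal to $\partial\Omega$, and the first holds otherwise. The normal case is reduced there to \cite{RT} by reflection. In the other case the scheme of \cite{KK} is adapted to the boundary by means of tilted cages.

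\smallskip
\noindent\emph{Description of the proof:} let $s$ be the sine of the angle between $n$ and the normal to $\partial\Omega$, and let $|F|=1$. We show that an inclusion of volume $V$ and perimeter $L^{d-1}$ has elastic energy at least of order
\[
V^3L^{-2d}+sV^2L^{-d}\,.
\]
Both lower bounds follow at once. To prove this estimate, we integrate $\chi n$ along a sawtooth path starting at $x$, and call the result $G(x)$. The perimeter forces $G$ to be large in $L^2$. The volume forces its averages over translations orthogonal to $n$ to be small. The elastic energy controls how much $G$ changes under these translations, because a gradient has no circulation. The orientation enters only through the number of teeth that fit into a path of length of order $L$.

\subsection{Relations to the literature}
Comparing the increments of $u$ along a path through the inclusion and along a parallel path is also the mechanism of the local estimates in \cite{KK,TZ}. There the paths are selected in each ball of a covering, whereas here we average over all positions. The roles of perimeter, volume and elastic energy parallel those in the Fourier argument of \cite{RT}. Comparing a function with an average of its translates and absorbing an $L^1$ term is a classical route to Nash-type inequalities, see \cite{Nash,SC}. To our knowledge, the sawtooth argument and the lower bound with sharp dependence on $s$ are new. The upper bound is not: we use the lens of \cite{KK,RT}, placed at the boundary as in \cite[Section 4.2]{TZ}, and only shorten the computation.

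For nucleation in models with gauge invariance, which we do not treat, see \cite{KKO,BG,AKKR}. For real-space lower bounds under Dirichlet conditions, see \cite{CC,HMR}. Statement numbers in \cite{TZ,RT} refer to the arXiv versions.

\smallskip
\textit{Plan of the paper}. Section \ref{sec:setting} states the theorem of \cite{TZ} and reduces it to a scalar statement that is uniform in $n$. Section \ref{sec:elastic} proves the estimate for the elastic energy. Section \ref{sec:proof} derives the lower bound from it and gives the matching construction.

\subsection{Notation and preliminaries}
Throughout, $d\ge2$, $\xi\in\Sph^{d-1}$ and
\[
\Omega:=\{x\in\R^d\colon x\cdot\xi>0\}\,.
\]
The symbols $\lesssim$, $\gtrsim$, $\sim$ hide constants depending only on $d$, unless a subscript indicates otherwise. We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$ and $\omega_k$ for the volume of the unit ball of $\R^k$. We always work with Borel representatives.

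If $h\in\overline\Omega$, then $\Omega+h\subset\Omega$, with equality when $h\cdot\xi=0$. Hence
\begin{equation}\label{eq:shift}
\|g(\cdot+h)\|_q\le\|g\|_q\,,\qquad\text{with equality if } h\cdot\xi=0\,.
\end{equation}
We need two standard facts. First, for $\chi\in BV(\Omega)$ and $h\in\overline\Omega$,
\begin{equation}\label{eq:BV}
\|\chi(\cdot+h)-\chi\|_1\le|h|\,|D\chi|(\Omega)\,.
\end{equation}
For smooth $\chi$ this is the fundamental theorem of calculus together with \eqref{eq:shift}. In general one takes smooth $\chi_j\to\chi$ in $L^1(\Omega)$ with $\|\nabla\chi_j\|_1\to|D\chi|(\Omega)$, see \cite[Theorem 3.9]{AFP}.

Second, for a closed polygonal path $\Gamma\subset\overline\Omega$, a field $\sigma\in L^2(\Omega;\R^d)$ and $u\in H^1(\Omega)$,
\begin{equation}\label{eq:loop}
\Big\|\oint_\Gamma\sigma(\cdot+y)\cdot\mathrm{d}y\Big\|_2\le\operatorname{length}(\Gamma)\,\|\nabla u-\sigma\|_2\,.
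\end{equation}
Indeed, if $u$ is smooth in $\Omega$, then $\nabla u$ has zero circulation along $x+\Gamma$ for every $x\in\Omega$. We may thus replace $\sigma$ by $\sigma-\nabla u$ on the left, and apply Minkowski's integral inequality and \eqref{eq:shift}. The general case follows by density of smooth functions in $H^1(\Omega)$.

\section{Setting and statement of the main result}\label{sec:setting}

Let $F=b\otimes n$ with $b\in\R^d\setminus\{0\}$ and $n\in\Sph^{d-1}$. For $\eps,V>0$ set
\[
E_\eps(V):=\inf\Big\{\mathcal{E}_\eps(u,\chi)\colon u\in H^1(\Omega;\R^d),\ \chi\in BV(\Omega;\{0,1\}),\ \int_\Omega\chi\dd x=V\Big\}\,.
\]
The following is \cite[Theorem 2.1]{TZ}.

\begin{theorem}[\bf Tribuzio--Zemas]\label{thm:TZ}
Let $d\ge2$ and $\eps,V>0$.
\begin{itemize}
\item[(i)] If $n\ne\pm\xi$, then
\[
E_\eps(V)\sim_{n,\xi}\begin{cases}\eps V^{\frac{d-1}{d}}&\text{if } V\le\eps^d|F|^{-2d}\,,\\[3pt]
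\eps^{\frac{d}{2d-1}}|F|^{\frac{2d-2}{2d-1}}V^{\frac{2d-2}{2d-1}}&\text{if } V\ge\eps^d|F|^{-2d}\,.\end{cases}
\]
\item[(ii)] If $n=\pm\xi$, then
\[
E_\eps(V)\sim\begin{cases}\eps V^{\frac{d-1}{d}}&\text{if } V\le\eps^d|F|^{-2d}\,,\\[3pt]
\eps^{\frac{2d}{3d-1}}|F|^{\frac{2d-2}{3d-1}}V^{\frac{3d-3}{3d-1}}&\text{if } V\ge\eps^d|F|^{-2d}\,.\end{cases}
\]
\end{itemize}
\end{theorem}

Replacing $(b,n)$ by $(-b,-n)$ if necessary, we assume from now on that $n\cdot\xi\ge0$, and we put
\[
s:=\sqrt{1-(n\cdot\xi)^2}\in[0,1]\,.
\]
The problem is in fact scalar. For $v:=u\cdot b/|b|^2$ we have $(\nabla u-\chi F)^tb=|b|^2(\nabla v-\chi n)$. Therefore $|\nabla u-\chi F|\ge|F|\,|\nabla v-\chi n|$, with equality if $u=vb$. Dilating $x$ and $v$ by the factor $\kappa:=|F|^2/\eps$, which preserves $\Omega$, we get
\begin{equation}\label{eq:rescale}
E_\eps(V)=\eps\kappa^{1-d}E(\mu)\,,\qquad\mu:=\kappa^dV\,,
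\end{equation}
where
\begin{gather*}
E(\mu):=\inf\big\{\|\nabla u-\chi n\|_2^2+|D\chi|(\Omega)\colon(u,\chi)\in\mathcal{A}(\mu)\big\}\,,\\
\mathcal{A}(\mu):=\big\{(u,\chi)\in H^1(\Omega)\times BV(\Omega;\{0,1\})\colon\|\chi\|_1=\mu\big\}\,.
\end{gather*}
We shall prove the following stronger form of Theorem \ref{thm:TZ}.

\begin{theorem}[\bf Rescaled version, uniform in the orientation]\label{thm:uniform}
For all $\mu>0$ and all $n$, with constants depending only on $d$,
\[
E(\mu)\sim L_*^{d-1}\,,\qquad\text{where }\ L_*:=\max\Big\{\mu^{\frac1d},\ \mu^{\frac{3}{3d-1}},\ (s\mu^2)^{\frac{1}{2d-1}}\Big\}\,.
\]
\end{theorem}

To recover Theorem \ref{thm:TZ}, note that $\frac1d<\frac3{3d-1}<\frac2{2d-1}$. If $\mu\le1$, that is, $V\le\eps^d|F|^{-2d}$, then $L_*=\mu^{1/d}$. If $\mu\ge1$, then $L_*=\mu^{3/(3d-1)}$ for $s=0$, while
\[
s^{\frac1{2d-1}}\mu^{\frac2{2d-1}}\le L_*\le\mu^{\frac2{2d-1}}\qquad\text{for } s>0\,.
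\]
Substituting in \eqref{eq:rescale} gives (i) and (ii).

\section{A global lower bound for the elastic energy}\label{sec:elastic}

In this section we fix $(u,\chi)\in\mathcal{A}(\mu)$ and write
\[
W:=\|\nabla u-\chi n\|_2^2\,,\qquad P:=|D\chi|(\Omega)\,,\qquad L:=P^{\frac1{d-1}}\,.
\]

\begin{proposition}\label{prop:lower}
We have $\mu\lesssim L^d$ and
\begin{equation}\label{eq:key}
W\gtrsim\mu^3L^{-2d}+s\mu^2L^{-d}\,.
\end{equation}
\end{proposition}

\begin{proof}
\step{0}{The length scales}
Since $\chi$ takes values in $\{0,1\}$, \eqref{eq:BV} gives
\begin{equation}\label{eq:overlap}
\int_\Omega\chi(x)\chi(x+h)\dd x\ge\mu-|h|P\qquad\text{for all } h\in\overline\Omega\,.
\end{equation}
Average this over $h$ in the half-ball $B_r(0)\cap\Omega$ of volume $2\mu$. By Fubini's theorem the left-hand side averages to at most $\mu^2/(2\mu)$, so $\mu/2\le rP$. As $r\sim\mu^{1/d}$, this is the isoperimetric inequality $\mu\lesssim L^d$. In particular $P>0$, and the typical thickness of the inclusion,
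\[
H:=\mu/P\,,\qquad\text{satisfies}\qquad H\lesssim L\,.
\]

\step{1}{The sawtooth}
Set
\[
N:=1+\lfloor sL/H\rfloor\,,\qquad p:=\frac{H}{s^2}\big(n-(n\cdot\xi)\xi\big)\,.
\]
If $s=0$, then $N=1$, no $p$ is needed, and we put $p:=0$. Otherwise
\[
p\cdot\xi=0\,,\qquad p\cdot n=H\,,\qquad|p|=H/s\,.
\]
Let $\gamma\subset\overline\Omega$ be the polygonal path with successive vertices $kp$ and $kp+Hn$, for $k=0,\dots,N-1$, and let $q$ be its endpoint (Figure \ref{fig:loop}). It has $N$ edges equal to $Hn$. The other $N-1$ edges equal $p-Hn$, so they are orthogonal to $n$ and have length at most $H/s$. Since $(N-1)H\le sL$,
\begin{equation}\label{eq:length}
\operatorname{length}(\gamma)\le H+2L\lesssim L\,.
\end{equation}
For $x\in\Omega$ define
\[
g(x):=\int_0^H\chi(x+tn)\dd t\,,\qquad G(x):=\int_\gamma\chi(x+y)\,n\cdot\mathrm{d}y=\sum_{k=0}^{N-1}g(x+kp)\,.
\]
Then $0\le G\le NH$ and, by \eqref{eq:shift}, $\|G\|_1\le NH\mu$. In particular $G\in L^2(\Omega)$.

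\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.05]
\draw[gray] (-5.3,0)--(5.6,0) node[above left,black]{$\partial\Omega$};
\draw[thick] (0,0)--(0.18,0.572)--(2,0)--(2.18,0.572)--(4,0)--(4.18,0.572);
\draw[thick] (-4.77,1.5)--(-4.59,2.072)--(-2.77,1.5)--(-2.59,2.072)--(-0.77,1.5)--(-0.59,2.072);
\draw[dashed] (0,0)--(-4.77,1.5);
\draw[dashed] (4.18,0.572)--(-0.59,2.072);
\node[below] at (0,0) {$0$};
\node[below] at (2,0) {$p$};
\node[below] at (4,0) {$2p$};
\node[above] at (0.18,0.572) {$Hn$};
\node[above right] at (4.18,0.572) {$q$};
\node[left] at (-4.77,1.5) {$h$};
\node[above] at (-0.59,2.072) {$q+h$};
\node[above] at (1.3,0.25) {$\gamma$};
\node[above] at (-3.5,1.85) {$\gamma+h$};
\end{tikzpicture}
\caption{The loop $\Gamma_h$ for $N=3$. Every edge is parallel or orthogonal to $n$.}
\label{fig:loop}
\end{figure}

\step{2}{$G$ is large}
By the Cauchy--Schwarz inequality and \eqref{eq:overlap},
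\[
\mu^{1/2}\|g\|_2\ge\int_\Omega\chi g\dd x\ge\int_0^H(\mu-tP)\dd t=\frac{H\mu}{2}\,.
\]
The $N$ summands of $G$ are nonnegative. Since $p\cdot\xi=0$, each of them has the same $L^2$ norm as $g$, by \eqref{eq:shift}. Hence
\begin{equation}\label{eq:large}
\|G\|_2^2\ge N\|g\|_2^2\ge\tfrac14NH^2\mu\,.
\end{equation}

\step{3}{Its transverse averages are small}
Let
\[
D:=\{h\in\overline\Omega\colon h\cdot n=0,\ |h|\le R\}\,,
\]
with $R$ chosen so that $\Hm^{d-1}(D)=8P$. As $D$ is a $(d-1)$-dimensional ball or half-ball, $R\sim L$. Fix $x\in\Omega$. The cylinders
\[
C_k:=\{x+kp+h+tn\colon h\in D,\ 0<t<H\}\subset\Omega\,,\qquad k=0,\dots,N-1\,,
\]
are pairwise disjoint, because $kH<(z-x)\cdot n<(k+1)H$ for $z\in C_k$. Therefore
\[
\fint_DG(x+h)\dd\Hm^{d-1}(h)=\frac1{8P}\sum_{k=0}^{N-1}\int_{C_k}\chi\dd z\le\frac{\mu}{8P}=\frac H8\,.
\]
Multiplying by $G(x)$, integrating and using \eqref{eq:large}, we obtain
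\begin{equation}\label{eq:small}
\fint_D\int_\Omega G(x)G(x+h)\dd x\dd\Hm^{d-1}(h)\le\frac H8\,NH\mu\le\frac12\|G\|_2^2\,.
\end{equation}

\step{4}{Closing the loop}
For $h\in D$, let $\Gamma_h\subset\overline\Omega$ be the closed path that follows $\gamma$, goes straight from $q$ to $q+h$, follows $\gamma+h$ backwards, and returns straight from $h$ to $0$. By \eqref{eq:length} its length is $\lesssim L$. The two added edges are orthogonal to $n$, so
\[
\oint_{\Gamma_h}\chi(x+y)\,n\cdot\mathrm{d}y=G(x)-G(x+h)\,.
\]
Thus \eqref{eq:loop}, with $\sigma=\chi n$, yields $\|G-G(\cdot+h)\|_2\lesssim LW^{1/2}$. Together with \eqref{eq:small}, this gives
\[
\frac12\|G\|_2^2\le\fint_D\int_\Omega G(x)\big(G(x)-G(x+h)\big)\dd x\dd\Hm^{d-1}(h)\lesssim\|G\|_2\,LW^{1/2}\,.
\]
By \eqref{eq:large} and $NH\ge\max\{H,sL\}$, we conclude that
\[
L^2W\gtrsim\|G\|_2^2\gtrsim(H+sL)H\mu\,.
\]
Since $H=\mu L^{1-d}$, this is \eqref{eq:key}.
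\end{proof}

\section{Proof of Theorem \ref{thm:uniform}}\label{sec:proof}

\subsection{The lower bound}
Let $(u,\chi)\in\mathcal{A}(\mu)$ and write its energy as $W+P=\Lambda^{d-1}$. Then $L\le\Lambda$ and $W\le\Lambda^{d-1}$, so Proposition \ref{prop:lower} gives
\[
\mu\lesssim\Lambda^d\,,\qquad\mu^3\lesssim WL^{2d}\le\Lambda^{3d-1}\,,\qquad s\mu^2\lesssim WL^d\le\Lambda^{2d-1}\,.
\]
These three inequalities say that $L_*\lesssim\Lambda$. Hence $E(\mu)\gtrsim L_*^{d-1}$.

\subsection{The upper bound}
One construction serves for all volumes and orientations. Write $x=y+tn$ with $y\cdot n=0$, and now let
\[
L:=L_*\,,\qquad H:=\frac{d\,\mu}{\omega_{d-1}L^{d-1}}\,,\qquad\phi(y):=H\Big(1-\frac{|y|}{L}\Big)_+\,.
\]
Since $\mu\le L^d$, we have $H\lesssim L$.

\medskip\noindent\textbf{The inclusion:}
The double cone $K:=\{|t|<\phi(y)\}$ has volume $2\mu$ and is symmetric under $x\mapsto-x$. Its indicator function, restricted to $\Omega$, is our $\chi$. It satisfies $\|\chi\|_1=\mu$ and
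\[
|D\chi|(\Omega)\le\Hm^{d-1}(\partial K)=2\omega_{d-1}L^{d-1}\sqrt{1+H^2/L^2}\lesssim L^{d-1}\,.
\]

\medskip\noindent\textbf{The displacement:}
Let
\[
w(x):=\begin{cases}0&\text{if } t\ge\phi(y)\,,\\ t-\phi(y)&\text{if }|t|<\phi(y)\,,\\-2\phi(y)&\text{if } t\le-\phi(y)\,.\end{cases}
\]
This function is Lipschitz, with $|w|\le2H$, and a.e.\ in $\Omega$ it satisfies $\partial_tw=\chi$ and $|\nabla_yw|\le2H/L$. Let $\zeta(t)$ equal $1$ for $t\ge-H$, equal $0$ for $t\le-H-L$, and be affine in between. Then $u:=\zeta w$ is Lipschitz and vanishes outside the bounded cylinder
\[
Z:=\{|y|\le L,\ -H-L\le t\le H\}\supset K\,.
\]
So $(u,\chi)\in\mathcal{A}(\mu)$. Since $\zeta=1$ on $K$,
\[
|\nabla u-\chi n|=|\zeta\nabla_yw+\zeta'w\,n|\le4H/L\qquad\text{a.e.\ in }\Omega\,,
\]
and the left-hand side vanishes outside $Z$.

\medskip\noindent\textbf{The energy:}
For $y\cdot n=0$ we have $|y\cdot\xi|\le s|y|$. As $0\le n\cdot\xi\le1$, every $x\in Z\cap\Omega$ satisfies
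\[
0<x\cdot\xi=t\,(n\cdot\xi)+y\cdot\xi\le H+sL\,,\qquad|x|\lesssim L\,.
\]
Hence $\Lm^d(Z\cap\Omega)\lesssim(H+sL)L^{d-1}$, and
\[
E(\mu)\lesssim L^{d-1}+\frac{H^2}{L^2}(H+sL)L^{d-1}\sim L^{d-1}+\mu^3L^{-2d}+s\mu^2L^{-d}\,.
\]
By the definition of $L_*$, we have $\mu^3\le L^{3d-1}$ and $s\mu^2\le L^{2d-1}$. Thus $E(\mu)\lesssim L_*^{d-1}$. This proves Theorem \ref{thm:uniform}, and with it Theorem \ref{thm:TZ}.\qed

\begin{remark}[Dependence on the orientation]
For $\mu\ge1$, Theorem \ref{thm:uniform} reads
\[
E(\mu)\sim\begin{cases}\mu^{\frac{3d-3}{3d-1}}&\text{if } s\le\mu^{-\frac1{3d-1}}\,,\\[3pt]
s^{\frac{d-1}{2d-1}}\mu^{\frac{2d-2}{2d-1}}&\text{if } s\ge\mu^{-\frac1{3d-1}}\,.\end{cases}
\]
The upper estimate is \cite[Proposition 4.3]{TZ}. The lower bound in \cite[Remark 4.1]{TZ} has the prefactor $s^6$ for $d=2$ and $s^{2d+6}$ for $d\ge3$, and \cite[Remark 4.5]{TZ} conjectures that the power of $s$ in the upper bound is the correct one. Theorem \ref{thm:uniform} proves this conjecture.
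\end{remark}

\begin{thebibliography}{99}

\bibitem{AKKR} I.~Akramov, H.~Kn\"upfer, M.~Kru\v{z}\'ik and A.~R\"uland, \emph{Minimal energy for geometrically nonlinear elastic inclusions in two dimensions}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{154} (2024), 769--792.

\bibitem{AFP} L.~Ambrosio, N.~Fusco and D.~Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{BJ} J.~M.~Ball and R.~D.~James, \emph{Fine phase mixtures as minimizers of energy}, Arch. Ration. Mech. Anal. \textbf{100} (1987), 13--52.

\bibitem{BG} P.~Bella and M.~Goldman, \emph{Nucleation barriers at corners for a cubic-to-tetragonal phase transformation}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{145} (2015), 715--724.

\bibitem{CC} A.~Chan and S.~Conti, \emph{Energy scaling and branched microstructures in a model for shape-memory alloys with $SO(2)$ invariance}, Math. Models Methods Appl. Sci. \textbf{25} (2015), 1091--1124.

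\bibitem{HMR} T.~Hofmann, L.~Machill and A.~R\"uland, \emph{On energy scaling laws for singular perturbation problems with three-well elastic $p$-energies without gauges}, arXiv:2612.03823 (2026).

\bibitem{KK} H.~Kn\"upfer and R.~V.~Kohn, \emph{Minimal energy for elastic inclusions}, Proc. R. Soc. A \textbf{467} (2011), 695--717.

\bibitem{KKO} H.~Kn\"upfer, R.~V.~Kohn and F.~Otto, \emph{Nucleation barriers for the cubic-to-tetragonal phase transformation}, Comm. Pure Appl. Math. \textbf{66} (2013), 867--904.

\bibitem{Nash} J.~Nash, \emph{Continuity of solutions of parabolic and elliptic equations}, Amer. J. Math. \textbf{80} (1958), 931--954.

\bibitem{RT} A.~R\"uland and A.~Tribuzio, \emph{On scaling laws for multi-well nucleation problems without gauge invariances}, J. Nonlinear Sci. \textbf{33} (2023), Paper No.~25; arXiv:2206.05164.

\bibitem{SC} L.~Saloff-Coste, \emph{Aspects of Sobolev-Type Inequalities}, London Math. Soc. Lecture Note Ser. 289, Cambridge University Press, 2002.

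\bibitem{TZ} A.~Tribuzio and K.~Zemas, \emph{Energy barriers for boundary nucleation in a two-well model without gauge invariances}, Calc. Var. Partial Differential Equations \textbf{64} (2025), Paper No.~11; arXiv:2403.04567.

\end{thebibliography}

\end{document}
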